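\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Boundary derivatives as $p\to1$]{Rates of explosion and decay\\
for boundary derivatives\\
of $p$-harmonic functions as $p\to 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

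\begin{abstract}
We study the normal derivative, at a smooth boundary point, of the $p$-harmonic
measure of a closed set as $p\to1$. Peres and Wang gave sufficient conditions for this
derivative to explode and to decay exponentially. Under a mild assumption on the set,
we prove that exponential decay occurs if and only if the point lies outside the
support of the largest solution of the least gradient problem, and that the exact rate
is the arrival time of an inverse mean curvature flow. Otherwise the derivative is at
least $\exp(-C\log^2(p-1))$. In the plane it is then at least a power of $p-1$, and
every exponent in $[-1,\infty)$ occurs. We also find the exact constant in the
explosion of order $1/(p-1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a fixed $1<p<\infty$, a positive $p$-harmonic function that vanishes on a smooth
part of the boundary has a finite and positive inward normal derivative there. Much
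less is known about the size of this derivative as $p\to1$, when the equation loses
its ellipticity in the direction of the gradient. The basic case is that of the
$p$-harmonic function $u_p$ in a bounded Lipschitz domain $\Om\subset\R^n$ whose
boundary data is the characteristic function of a closed set $A\subset\partial\Om$.
Let $D_p$ be the inward normal derivative of $u_p$ at a point
$x_0\in\partial\Om\setminus A$ near which the boundary is of class $C^2$.

In~\cite{PW}, Peres and Wang showed that $D_p\le C/(p-1)$, and that
$D_p\ge e^{-C/(p-1)}$ if $A$ has nonempty relative interior. They proved that $D_p$
is of order $1/(p-1)$ if $\partial\Om\setminus(A\cup\{x_0\})$ lies in a ball that is
tangent at $x_0$ and centered on the outer normal, and that $D_p$ is exponentially
small if a hyperplane separates $x_0$ from $A$. They also showed that a small and
distant change of $A$ can turn one behavior into the other, and that the order
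$(p-1)^{-1/2}$ occurs in a cylinder. As they point out, these results do not classify
the possible behaviors. This leaves open which global feature of $(\Om,A)$ is
responsible for exponential decay, and which other rates can occur.

In this paper we address both questions, assuming that the relative boundary of $A$
has upper Minkowski dimension less than $n-1$. The relevant objects are the sets
$E\subset\Om$ that minimize
\[
P(E,\Om)+\int_{\partial\Om}|T\chi_E-\chi_A|\,d\Hs^{n-1},
\]
where $T$ denotes the trace. Among these there is a smallest set $E^-$ and a largest
set $E^+$. We show in Theorem~\ref{thm:decay} that the limit
\[
w(x_0)=-\lim_{p\to1}(p-1)\log D_p
\]
always exists, that it is the time at which the maximal inverse mean curvature flow
starting from $A$ reaches $x_0$, and that it is positive \emph{if and only if} $x_0$
is not in the support of $E^+$.

When $x_0$ is in the support of $E^+$, we prove that $D_p\ge\exp(-C\log^2(p-1))$, and
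that $D_p\ge(p-1)^C$ if $n=2$; see Theorem~\ref{thm:gap}. Thus there is a gap in the
possible rates. For instance, $\exp(-(p-1)^{-1/2})$ cannot occur, even along a
sequence. In the plane the result is sharp, since for every $a\ge-1$ there is a domain
with $D_p=(p-1)^{a+o(1)}$; see Theorem~\ref{thm:powers}. Finally, if $E^-$ contains
all of $\Om$ near $x_0$, then $(p-1)D_p$ converges to the negative part of the mean
curvature of $\partial\Om$ at $x_0$; see Theorem~\ref{thm:explosion}. So while the
occurrence of an explosion is a global matter, its size at such points is local. At
the remaining points of the support of $E^+$ we do not determine the exact order of
$D_p$, and we do not know whether the polynomial lower bound holds for $n\ge3$.

The convergence of $p$-harmonic functions to functions of least gradient was proved
in~\cite{Juu}, and the boundary term in the limit problem was identified
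in~\cite{MRS} and, in metric spaces, in~\cite{KLLS}. The limit function does not
determine the rate, as it vanishes identically in the domains that we construct. We
rely instead on a quantitative form of the test function argument
of~\cite[Section~7]{KLLS}, followed by an iteration of John--Nirenberg type.

The connection between $(1-p)\log u_p$ and the weak inverse mean curvature flow
of~\cite{HI} is due to Moser~\cite{Mos}. In~\cite{Xu}, Xu constructed the maximal flow
in a smooth bounded domain, starting from a $C^{1,1}$ set compactly contained in it,
and proved its continuity up to the boundary. The convergence of $(1-p)\log u_p$ to
this flow was shown in~\cite[Theorem~5.1]{BMRSX}. Our flow starts on the boundary of a
domain that is only Lipschitz, so these results do not apply, and we prove directly
the versions that we need.

The paper is organized in the following way. Section~2 contains the notation and some
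estimates that are uniform in $p$, and Section~3 contains the barriers. In Section~4
we approximate minimizers by Lipschitz functions and compute the rate of explosion.
The lower bounds are proved in Section~5. In Section~6 we identify the limit of
$(1-p)\log u_p$, and in Section~7 we characterize exponential decay. Section~8 is
devoted to the examples.

\section{Preliminaries}

In all that follows, $n\ge2$ and $\Om\subset\R^n$ is a bounded connected open set with
Lipschitz boundary. We write $\Hs$ for the $(n-1)$-dimensional Hausdorff measure,
$\nu$ for the \emph{inward} unit normal, and $d$ for the distance to $\partial\Om$.
Given a closed set $A\subset\partial\Om$, we let $\Gamma:=\partial\Om\setminus A$ and
$Z:=A\cap\overline\Gamma$.

\begin{definition}
The set $A$ is \emph{admissible} if $\Hs(A)>0$ and there are $\sigma\in(0,1)$ and
$C>0$ such that for every $\rho\in(0,1)$, the set $Z$ can be covered by
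$C\rho^{\sigma+1-n}$ balls of radius $\rho$.
\end{definition}

We fix an admissible set $A$ and a point $x_0\in\Gamma$ near which $\partial\Om$ is of
class $C^2$. The mean curvature $H_\Om(x_0)$ is the sum of the principal curvatures,
taken to be positive for a ball. Let $u_p$ be the Perron solution of the $p$-Laplace
equation with boundary data $\chi_A$, see~\cite[Chapter~9]{HKM}. It is continuous in
$\overline\Om\setminus Z$ and satisfies $0<u_p\le1$ in $\Om$. By~\cite{Lie}, the
derivative $D_p:=\partial_\nu u_p(x_0)$ exists. We abbreviate
\begin{gather*}
\eps:=p-1,\qquad q:=p/\eps,\qquad \ell:=\log(1/\eps),\\
v_p:=u_p^{\eps},\qquad X_p:=|\nabla u_p|^{p-2}\nabla u_p,\qquad
\Phi_p:=\int_\Om|\nabla u_p|^p\,dx.
\end{gather*}
The number $\eps$ is always taken sufficiently small, and the positive constants $c$
and $C$ do not depend on it. For $s<t$ we let
$[u]_s^t:=\min\{1,(u-s)^+/(t-s)\}$.

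Set $d_*:=\dist(\cdot,A)+\dist(\cdot,\Gamma)$. Two nearby points of $\partial\Om$ can
be joined in $\partial\Om$ by a curve of length comparable to their distance, and a
curve from $A$ to $\Gamma$ meets $Z$. Hence for small $\rho$ the set $\{d_*<\rho\}$
lies within distance $C\rho$ of $Z$, and so
\begin{equation}\label{eq:edge}
|\{d_*<\rho\}|\le C\rho^{1+\sigma},\qquad
\Hs(\partial\Om\cap\{d_*<\rho\})\le C\rho^\sigma .
\end{equation}
Define
\begin{equation}\label{eq:f}
f:=\dist(\cdot,\Gamma)/d_*,\qquad \eta_\rho:=\min\{1,(2-d_*/\rho)^+\}.
\end{equation}
Let $p<1+\sigma$. Since $|\nabla f|\le1/d_*$, it follows from~\eqref{eq:edge} that
$f\in W^{1,p}(\Om)$ with $Tf=\chi_A$, and also that $\eta_\rho\to0$ in $W^{1,p}(\Om)$
as $\rho\to0$. The Lipschitz functions $(f-\eta_\rho)^+$ and $\min\{1,f+\eta_\rho\}$
lie below and above $\chi_A$ on $\partial\Om$, and both tend to $f$ in
$W^{1,p}(\Om)$. As $u_p$ lies between their $p$-harmonic extensions, it is the
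minimizer of the $p$-energy with trace $\chi_A$. Therefore
\begin{equation}\label{eq:flux}
\int_\Om X_p\cdot\nabla\varphi\,dx=\Phi_p
\quad\text{whenever }\varphi\in W^{1,p}(\Om)\text{ and }T\varphi=\chi_A .
\end{equation}
The choice $\varphi=[u_p]_s^t$ gives
\begin{equation}\label{eq:levels}
\int_{\{s<u_p<t\}}|\nabla u_p|^p\,dx=(t-s)\Phi_p,\qquad 0\le s<t\le1 .
\end{equation}

We need two estimates whose constants stay bounded as $p\to1$. The first is the
gradient estimate of Kotschwar and Ni~\cite[Theorem~1.1]{KN}, according to which
\begin{equation}\label{eq:KN}
|\nabla\log v_p|\le C(n)/d\quad\text{in }\Om .
\end{equation}
The second is the following form of De Giorgi's estimate.

\begin{lemma}\label{lem:sup}
Let $B=B(x,2r)$ be a ball in $\R^n$, and let $h$ be one of the following functions,
extended by zero outside $\Om$:
\begin{itemize}
\item[(a)] $h=(\theta-u_p)^+$, where $0<\theta\le1$ and $B\cap\Gamma=\emptyset$;
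\item[(b)] $h=(v_p-\tau)^+$, where $\tau>0$ and $B\cap A=\emptyset$.
\end{itemize}
Then
\[
\sup_{B(x,r)}h\le C\left(\frac1{|B|}\int_Bh^p\,dx\right)^{1/p},
\]
where $C$ depends only on $n$ and, in case \textup{(b)}, on a positive lower bound for
$\tau$.
\end{lemma}

\begin{proof}
In both cases $h\in W^{1,p}(B)$. In case (b) we may assume $\tau<1$, and we note that
$X_p=\eps^{-\eps}v_p^{1-\eps}|\nabla v_p|^{p-2}\nabla v_p$ with
$\tau\le v_p^{1-\eps}\le1$ on $\{h>0\}$. Testing the equation with $\eta^p(h-k)^+$,
where $k\ge0$ and $0\le\eta\in C_c^1(B)$, we get
\[
\|\eta\nabla(h-k)^+\|_{L^p}\le C_0\|(h-k)^+\nabla\eta\|_{L^p},
\]
with $C_0=2$ in case (a) and $C_0=2/\tau$ in case (b). De Giorgi's iteration uses only
this inequality and the Sobolev inequality with exponents $p$ and $pn/(n-1)$, whose
constant is bounded for $1\le p\le2$.
\end{proof}

We turn to the least gradient problem; see~\cite{Giu,Mag} for the theory of $\BV$
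functions and sets of finite perimeter. For $\varphi\in\BV(\Om)$, let
\[
J(\varphi):=\|D\varphi\|(\Om)+\int_{\partial\Om}|T\varphi-\chi_A|\,d\Hs,
\qquad m:=\min J,
\]
and write $J(E):=J(\chi_E)$. The functional $J$ is lower semicontinuous in
$L^1(\Om)$. It satisfies $J(E\cap F)+J(E\cup F)\le J(E)+J(F)$, as well as the coarea
formula $J(\varphi)=\int_0^1J(\{\varphi>t\})\,dt$ for $0\le\varphi\le1$. So minimizing
sets exist, and their class is closed under unions, intersections and $L^1$-limits.
Inclusions that involve them are understood up to null sets.

\begin{definition}
We denote by $E^-$ the smallest and by $E^+$ the largest set that minimizes $J$. The
\emph{support} $\spt E$ of a set $E$ consists of the points $x\in\R^n$ such that
$|E\cap B(x,r)|>0$ for all $r>0$.
\end{definition}

By the coarea formula, every minimizer $0\le\varphi\le1$ of $J$ satisfies
$\chi_{E^-}\le\varphi\le\chi_{E^+}$. We will use twice the \emph{half-space theorem}:
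a set of positive measure that is locally perimeter minimizing in $\R^n$ and is
contained in a half-space is a half-space, see~\cite[Theorem~17.4]{Giu}.

\begin{lemma}\label{lem:reg}
Let $E$ minimize $J$, and let $x_0\in\spt E$. Then near $x_0$, the set $E$ agrees with
a $C^{1,1/4}$ domain that has $x_0$ as a boundary point and $\nu(x_0)$ as inward normal
there. If $n=2$, then $E$ contains $\{x\in B(x_0,r):(x-x_0)\cdot\nu(x_0)>0\}$ for some
$r>0$.
\end{lemma}

\begin{proof}
Let $B$ be a small ball around $x_0$, so that $B\cap A=\emptyset$. If $F\subset\R^n$
and $F\triangle E\Subset B$, then
\[
P(E,B)\le P(F\cap\Om,B)\le P(F,B)+C|F\setminus\Om|.
\]
The first inequality is the minimality of $E$. The second follows by applying the
divergence theorem in $F\setminus\Om$ to the gradient of the signed distance to
$\partial\Om$. Thus $E$ is an almost minimizer of perimeter in $B$. Its tangent cones
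at $x_0$ are perimeter minimizing and lie in the tangent half-space of $\Om$, so they
equal this half-space. The first claim now follows from the regularity
theorem~\cite[Theorem~26.3]{Mag}.

If $n=2$, then $E$ is locally the region above the graph of a $C^1$ function. This
function is concave, since otherwise we could decrease the perimeter by cutting off a
part of $E$ along a chord. Hence the graph lies below its tangent line.
\end{proof}

Finally, we recall the Gauss--Green formula of~\cite{Anz}. Let
$Y\in L^\infty(\Om;\R^n)$ with $\dv Y\in L^1(\Om)$. Then $Y$ has a normal trace
$[Y,\nu]\in L^\infty(\partial\Om)$, and for every bounded $\psi\in\BV(\Om)$ there is a
measure $(Y,D\psi)$, equal to $Y\cdot\nabla\psi\,dx$ if $\psi\in W^{1,1}(\Om)$, such
that
\begin{equation}\label{eq:GG}
\int_\Om\psi\dv Y\,dx+(Y,D\psi)(\Om)=-\int_{\partial\Om}[Y,\nu]\,T\psi\,d\Hs .
\end{equation}
If $U\subset\R^n$ is open and $|Y|\le M$ in $U\cap\Om$, then
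$|(Y,D\psi)|\le M\|D\psi\|$ in $U\cap\Om$ and $|[Y,\nu]|\le M$ on $U\cap\partial\Om$.
By~\eqref{eq:GG} we have $[gY,\nu]=Tg\,[Y,\nu]$ for bounded $g\in W^{1,1}(\Om)$.

\section{Barriers}

In this section we compare $D_p$ with the values of $u_p$ inside $\Om$. If $\psi$ is a
$C^2$ function with nonvanishing gradient and $e:=\nabla\psi/|\nabla\psi|$, then the
$p$-Laplacian of $\psi$ has the sign of
\[
\mathcal L\psi:=\Delta\psi-D^2\psi(e,e)+\eps D^2\psi(e,e).
\]

\begin{lemma}\label{lem:barrier}
The following estimates hold.
\begin{itemize}
\item[(a)] If $\lambda>\max\{-H_\Om(x_0),0\}$, then for every small $r>0$,
\[
D_p\le(1+o(1))\frac\lambda\eps\sup_{\Om\cap B(x_0,r)}u_p\qquad\text{as }p\to1 .
\]
\item[(b)] Let $G\subset\Om$ be an open set that is of class $C^2$ near
$x_0\in\partial G$, and let $0<\lambda<-H_G(x_0)$. Then there is a compact set
$K\subset G$, which can be chosen arbitrarily close to $x_0$, such that
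$D_p\ge(\lambda/\eps)\min_Ku_p$ for small $\eps$.
\item[(c)] Let $y=x_0+R\nu(x_0)$ with $B(y,R)\subset\Om$, and let $0<s<1$. Then
\[
D_p\ge R^{-1}s^{(n-1)/\eps}\min_{\overline B(y,sR)}u_p\qquad\text{for }p\le 3/2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $g(t):=1-e^{-\lambda t/\eps}$ we have
$\mathcal L(g\circ\rho)=g'(\rho)(\mathcal L\rho-\lambda|\nabla\rho|^2)$.

(a) Let $\rho:=d+\eta|x-x_0|^2$ with $\eta>0$. At $x_0$ we have $|\nabla\rho|=1$ and
$\mathcal L\rho=-H_\Om(x_0)+2\eta(n-1+\eps)$. If we choose first $\eta$ and then $r$
and $\eps$ small, then $g\circ\rho$ is a nonnegative supersolution in
$\Om\cap B(x_0,r)$. On $\Om\cap\partial B(x_0,r)$ it is at least $g(\eta r^2)=1-o(1)$.
It vanishes at $x_0$ and has normal derivative $\lambda/\eps$ there, so the claim
follows by comparison.

(b) Let $d_G$ be the signed distance to $\partial G$, positive in $G$, and let
$\rho:=d_G-\eta|x-x_0|^2$. For small $\eta$, $r$ and $\eps$, the function $g\circ\rho$
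is a subsolution in the set $\{x\in B(x_0,2r):\rho>0,\ d_G<\eta r^2\}$. This set lies
in $B(x_0,r)$ and contains an initial segment of the normal at $x_0$. At each of its
boundary points, either $\rho=0$ or the point belongs to
$K:=\overline B(x_0,r)\cap\{d_G=\eta r^2\}$. Thus
$u_p\ge(\min_Ku_p)\,g\circ\rho$ in this set.

(c) Let $\gamma:=(n-p)/\eps\ge1$, and compare $u_p$ in
$B(y,R)\setminus\overline B(y,sR)$ with a multiple of the $p$-harmonic function
$((R/|x-y|)^\gamma-1)/(s^{-\gamma}-1)$. The normal derivative of this function at
$x_0$ is at least $s^\gamma/R$.
\end{proof}

\section{Lipschitz approximation and the rate of explosion}

A minimizer of $J$ need not attain the boundary data, and so it has to be modified
before it can be compared with $u_p$. As in~\cite[Section~7]{KLLS}, we move the jump
from the boundary into the domain. For us it is essential that the Lipschitz constant
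grows only like a power of the inverse of the error.

\begin{lemma}\label{lem:approx}
For every small $\delta>0$ there is a function $\varphi_\delta\colon\R^n\to[0,1]$ such
that
\begin{enumerate}
\item $\varphi_\delta$ is $C/\delta$-Lipschitz;
\item $\varphi_\delta=0$ on $\Gamma$, and $\varphi_\delta=1$ on
$A\cap\{d_*\ge3\sqrt\delta\}$;
\item $\varphi_\delta(x)=1$ whenever $B(x,C\delta)\subset E^+$;
\item $J(\varphi_\delta)\le m+C\delta^{\sigma/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Glue the inward vertical directions of finitely many Lipschitz charts by a partition
of unity, to obtain a vector field $V\in C_c^\infty(\R^n;\R^n)$. For small $\delta$,
the map $\Psi(x):=x+\delta V(x)$ is a diffeomorphism of $\R^n$, and $\Om':=\Psi(\Om)$
is a subset of $\Om$ at distance at least $c\delta$ from $\partial\Om$;
see~\cite[Section~4]{HMT}. Let
$\zeta:=[\dist(\cdot,\Gamma)]_{\sqrt\delta}^{2\sqrt\delta}$, and define
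\[
\psi:=\chi_{E^+}\circ\Psi^{-1}\ \text{ in }\Om',\qquad
\psi:=\zeta\ \text{ in }\R^n\setminus\Om' .
\]
Let $\varphi_\delta$ be the mollification of $\psi$ at scale $c\delta/2$. Properties
(1) and (3) are clear. Property (2) holds because the values of $\varphi_\delta$ on
$\partial\Om$ are averages of $\zeta$.

Let $U$ be the $c\delta$-neighborhood of $\Om$. Since $|U\setminus\Om'|\le C\delta$
and $\Psi$ is $(1+C\delta)$-bi-Lipschitz, we have
\begin{align*}
\int_\Om|\nabla\varphi_\delta|\,dx&\le\|D\psi\|(U)\\
&\le(1+C\delta)\Big(P(E^+,\Om)+\int_{\partial\Om}|T\chi_{E^+}-\zeta\circ\Psi|\,d\Hs\Big)
+C\sqrt\delta .
\end{align*}
On $\partial\Om$, both $\zeta\circ\Psi$ and $\varphi_\delta$ agree with $\chi_A$
outside $\{d_*<3\sqrt\delta\}$. So (4) follows from~\eqref{eq:edge}.
\end{proof}

The next corollary says that $u_p$ is asymptotically of least gradient at every level
that is not exponentially small.

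\begin{corollary}\label{cor:limit}
We have $\Phi_p\to m$ as $p\to1$. If $0\le s_p<t_p\le1$ and $(t_p-s_p)^\eps\to1$, then
every sequence $p\to1$ has a subsequence along which $[u_p]_{s_p}^{t_p}$ converges in
$L^1(\Om)$ to a minimizer of $J$.
\end{corollary}

\begin{proof}
Recall~\eqref{eq:f}. The function $\max\{\varphi_\delta,\eta_{3\sqrt\delta}f\}$ has
trace $\chi_A$ and belongs to $W^{1,1+\sigma/2}(\Om)$. Using it as a competitor, we get
\[
\limsup_{p\to1}\Phi_p\le J(\varphi_\delta)+\int_\Om|\nabla(\eta_{3\sqrt\delta}f)|\,dx,
\]
and the right-hand side tends to $m$ as $\delta\to0$. On the other hand,
by~\eqref{eq:levels} and H\"older's inequality,
\[
m\le J([u_p]_s^t)\le|\Om|^{1/q}\big((t-s)^{-\eps}\Phi_p\big)^{1/p}.
\]
Taking $s=0$ and $t=1$ gives the first claim. The second one then follows from the
compactness theorem in $\BV(\Om)$ and lower semicontinuity.
\end{proof}

\begin{theorem}\label{thm:explosion}
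We always have $\limsup_{p\to1}(p-1)D_p\le\max\{-H_\Om(x_0),0\}$. If $E^-$ contains an
open set $G\subset\Om$ that is of class $C^2$ near $x_0\in\partial G$, then
$\liminf_{p\to1}(p-1)D_p\ge-H_G(x_0)$. In particular, if
$\Om\cap B(x_0,r)\subset E^-$ for some $r>0$, then
\[
\lim_{p\to1}(p-1)D_p=\max\{-H_\Om(x_0),0\}.
\]
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:barrier}(a). By Corollary~\ref{cor:limit} we have
$u_p\to1$ in $L^1(E^-)$, and by Lemma~\ref{lem:sup}(a) the convergence is locally
uniform in $G$. The lower bound now follows from Lemma~\ref{lem:barrier}(b).
\end{proof}

\section{Lower bounds on the largest minimizer}

In $E^+\setminus E^-$ the functions $u_p$ may tend to zero. In this section we show
that they can only do so slowly. The idea is that lowering the level by a fixed power
of $\eps$ halves the part of the boundary of $E^+$ on which $u_p$ is below that level.

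\begin{proposition}\label{prop:JN}
Fix $N\ge2$, and let $\varphi:=\varphi_\delta$ with $\delta:=\eps^{2N/\sigma}$. There
are constants $K$ and $C$ such that for all small $\eps$ and all $j\in\N$, the function
$h:=(\varphi-\eps^{-Kj}u_p)^+$ belongs to $W^{1,p}_0(\Om)$ and satisfies
\[
\int_\Om\big(h+|\nabla h|\big)\,dx\le C\big(2^{-j}+\eps^{N-1}\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:approx} we have $|\nabla\varphi|\le L:=C\eps^{-2N/\sigma}$ and
$J(\varphi)\le m+\kappa$ with $\kappa:=C\eps^N$. For $0<\theta\le1$, let
$U_\theta:=\{x\in\Om:u_p<\theta\varphi\}$ and
\begin{gather*}
a(\theta):=\int_{U_\theta}|\nabla\varphi|\,dx,\qquad
b(\theta):=\theta^{-1}\int_{U_\theta}|\nabla u_p|\,dx,\\
I(\theta):=\theta^{-p}\int_{U_\theta}|\nabla u_p|^p\,dx .
\end{gather*}
Since $\theta\varphi\le\chi_A$ on $\partial\Om$, we have
$(\theta\varphi-u_p)^+\in W_0^{1,p}(\Om)$. Testing the equation with this function
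gives
\begin{equation}\label{eq:I}
I(\theta)=\theta^{-\eps}\int_{U_\theta}X_p\cdot\nabla\varphi\,dx .
\end{equation}
As $\theta^{-\eps}\|X_p\|_{L^q(U_\theta)}=I(\theta)^{1/q}$, H\"older's inequality
yields
\begin{equation}\label{eq:Ia}
I(\theta)\le\int_{U_\theta}|\nabla\varphi|^p\,dx\le L^\eps a(\theta).
\end{equation}
Let $\theta':=\eps^K\theta$, with $K$ to be chosen, and write $a:=a(\theta)$,
$a':=a(\theta')$ and $\lambda:=\eps^{K\eps}$. We split the integral in~\eqref{eq:I}
into the parts over $U_\theta\setminus U_{\theta'}$ and $U_{\theta'}$.
By~\eqref{eq:Ia} and Young's inequality,
\begin{equation}\label{eq:Iupper}
\begin{split}
I(\theta)&\le I(\theta)^{1/q}\big(L^\eps(a-a')\big)^{1/p}+\lambda I(\theta')\\
&\le L^\eps\big(a^{1/q}(a-a')^{1/p}+\lambda a'\big)
\le L^\eps\big(a-(1/p-\lambda)a'\big).
\end{split}
\end{equation}

For a bound in the other direction, note that $\min\{\varphi,u_p/\theta\}$ has the
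same trace as $\varphi$. Hence
\[
m\le J(\min\{\varphi,u_p/\theta\})=J(\varphi)-a+b(\theta),
\]
and so $b(\theta)\ge a-\kappa$. Suppose that $a\ge\kappa/\eps$. Then
$b(\theta)\ge(1-\eps)a\ge\kappa$, and by H\"older's inequality,
\[
I(\theta)\ge|\Om|^{-\eps}b(\theta)^p\ge(1-\eps)\big(\kappa/|\Om|\big)^\eps a .
\]
Together with~\eqref{eq:Iupper}, this gives
\[
\Big(\frac1p-\lambda\Big)a'
\le\Big(1-(1-\eps)\Big(\frac{\kappa}{L|\Om|}\Big)^\eps\Big)a\le C_1\eps\ell\,a,
\]
where $C_1$ does not depend on $K$ or $\theta$. Choose $K:=4C_1$. For small $\eps$ we
have $1/p-\lambda\ge K\eps\ell/2$, and therefore $a'\le a/2$.

Since $a(\cdot)$ is nondecreasing and $a(1)\le m+1$, it follows by induction that
$a(\eps^{Kj})\le\max\{(m+1)2^{-j},\kappa/\eps\}$. By~\eqref{eq:Ia} we also have
$b(\theta)\le|\Om|^{1/q}I(\theta)^{1/p}\le Ca(\theta)^{1/2}$. Now
$\int_\Om|\nabla h|\,dx\le a(\eps^{Kj})+b(\eps^{Kj})$, and the Poincar\'e inequality
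completes the proof.
\end{proof}

\begin{theorem}\label{thm:gap}
Suppose that $x_0\in\spt E^+$. Then there is a constant $C$ such that for $p$ close to
$1$,
\[
D_p\ge\exp\big(-C\log^2(p-1)\big).
\]
If $n=2$, then moreover $D_p\ge(p-1)^C$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:JN} with $N:=12n+3$ and with the least $j$ for which
$2^{-j}\le\eps^{N-1}$. Then $\theta:=\eps^{Kj}\ge e^{-C\ell^2}$ and
$\int_\Om h\,dx\le C\eps^{6n+1}$. Let $R:=\eps^5$ and $y:=x_0+R\nu(x_0)$. Since
$R^{5/4}=o(\eps R)$, Lemma~\ref{lem:reg} shows that $B(y,(1-\eps/2)R)\subset E^+$.

Let $x\in\overline B(y,(1-\eps)R)$. By Lemma~\ref{lem:approx}(3) we have $\varphi=1$
in $B(x,\eps^6/4)$. So the mean value of $(1-u_p/\theta)^+$ over this ball is at most
$C\eps$, and Lemma~\ref{lem:sup}(a) gives $u_p(x)\ge\theta/2$. By
Lemma~\ref{lem:barrier}(c) with $s=1-\eps$, we conclude that
$D_p\ge c\theta/R\ge\theta$.

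Now let $n=2$, and choose coordinates with $x_0=0$ and $\nu(x_0)=(0,1)$. By
Lemma~\ref{lem:reg}, there is $r_0\in(0,1)$ such that the upper half of $B(0,2r_0)$
lies in $E^+$, and hence in $\Om$. We can also assume that $(0,-r)\notin\overline\Om$
for $0<r\le r_0$. Apply Proposition~\ref{prop:JN} with $N=2$ and with a \emph{fixed}
$j$, so large that $\int_\Om|\nabla h|\,dx<r_0/4$ for small $\eps$. Again let
$\theta:=\eps^{Kj}$.

Extend $h$ by zero. There is $r\in(r_0/2,r_0)$ such that $h$ is absolutely continuous
on $\partial B(0,r)$ with variation at most $1/2$. As $h$ vanishes on an arc of this
circle, we have $h\le1/2$ on all of it. Since $\delta\le\eps^4$, it follows that
\[
u_p\ge\theta/2\quad\text{on }\partial B(0,r)\cap\{x_2\ge\eps^3\}.
\]
Let $\psi:=x_2+x_2^2-\eps^2x_1^2$. In the upper half of $B(0,r)$ we have $\psi\le2$
and $\mathcal L\psi\ge\eps-2\eps^2>0$. For small $\eps$ we also have $\psi\le0$ at
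those boundary points of this half disk where $x_2<\eps^3$. By comparison
$u_p\ge\theta\psi/4$, and so $D_p\ge\theta/4$.
\end{proof}

\section{Convergence to an inverse mean curvature flow}

In this section we describe $u_p$ on the exponential scale. We use the formulation of
the flow in terms of a calibrating vector field, see~\cite[Section~3]{HI}
and~\cite{Xu}.

\begin{definition}\label{def:flow}
A locally Lipschitz function $w\ge0$ on $\Om$ is an \emph{inverse mean curvature flow
starting from $A$} if $\min\{w,t\}$ belongs to $W^{1,1}(\Om)$ and has zero trace on
$A$ for every $t>0$, and if there is a measurable vector field $\xi$ on $\Om$ with
\[
|\xi|\le1,\qquad \xi\cdot\nabla w=|\nabla w|,\qquad \dv\xi=|\nabla w|.
\]
\end{definition}

No condition is imposed on $\Gamma$, and so such flows are in general not unique. Note
that $\dv(e^{-w}\xi)=0$. It follows that the truncation $\min\{w,t\}$ is also a flow
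starting from $A$, with the vector field $e^{\min\{w,t\}-w}\xi$.

\begin{lemma}\label{lem:v}
Every sequence $p\to1$ has a subsequence along which $v_p\to v$ locally uniformly in
$\Om$ and $X_p\to X$ weakly in $L^2(\Om)$. The limits satisfy $0<v\le1$,
$|\nabla v|\le Cv/d$, $\max\{v,a\}\in W^{1,1}(\Om)$ for all $a>0$, and
\[
\dv X=0,\qquad|X|\le v,\qquad X\cdot\nabla v=v|\nabla v| .
\]
With $Tv:=\lim_{a\to0}T\max\{v,a\}$, we have $Tv=1$ a.e.\ on $A$ and $[X,\nu]=Tv$
a.e.\ on $\Gamma$. Moreover, the set $\{v=1\}$ minimizes $J$.
\end{lemma}

\begin{proof}
Let $t:=|\nabla\log v_p|$. By~\eqref{eq:KN}, we have
$|X_p|=(t/\eps)^\eps v_p\le(C/(\eps d))^\eps v_p$. Since $d^{-1/2}\in L^1(\Om)$, we
obtain the two convergences, together with $\dv X=0$, $|X|\le v$ and
$|\nabla v|\le Cv/d$. Furthermore, as $t^p\ge t-\eps$,
\[
X_p\cdot\nabla v_p=\eps^{-\eps}t^pv_p^2\ge v_p|\nabla v_p|-\eps .
\]
Fix $a\in(0,1)$, and let $g_p:=\max\{v_p,a\}$ and $g:=\max\{v,a\}$. Then
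$g_p\in W^{1,p}(\Om)$ has trace $a$ on $\Gamma$ and trace $1$ on $A$, and
\begin{equation}\label{eq:gp}
X_p\cdot\nabla g_p\ge\tfrac12|\nabla(g_p^2)|-\eps .
\end{equation}
By~\eqref{eq:flux}, the left-hand side has integral $(1-a)\Phi_p$. Thus
Corollary~\ref{cor:limit} and lower semicontinuity give
\[
J\Big(\frac{g^2-a^2}{1-a^2}\Big)\le\frac{2m}{1+a}.
\]
In particular $g\in W^{1,1}(\Om)$, and letting $a\to1$ we see that $\{v=1\}$ minimizes
$J$. As $|X/g|\le1$ for every $a$, we also get $|[X,\nu]|\le Tv$.

Let $0\le\eta\in C_c^1(\R^n)$ be such that $\spt\eta\cap\partial\Om$ is contained
either in $\Gamma$ or in $A\setminus Z$. Set $b:=a$ in the first case and $b:=1$ in
the second. Then $\eta(g_p-b)\in W_0^{1,p}(\Om)$, and by~\eqref{eq:gp},
\[
-\int_\Om(g_p-b)X_p\cdot\nabla\eta\,dx
\ge\frac12\int_\Om\eta\,|\nabla(g_p^2-b^2)|\,dx-C\eps .
\]
We let $p\to1$. Using~\eqref{eq:GG} on the left, and lower semicontinuity for the zero
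extensions of $g_p^2-b^2$ on the right, we obtain
\begin{multline*}
\int_\Om\eta\,X\cdot\nabla g\,dx+\int_{\partial\Om}\eta\,(Tg-b)[X,\nu]\,d\Hs\\
\ge\int_\Om\eta\,g|\nabla g|\,dx+\frac12\int_{\partial\Om}\eta\,|(Tg)^2-b^2|\,d\Hs .
\end{multline*}
Since $\eta$ is arbitrary, the inequality holds separately for the interior densities
and for the boundary densities. We let $a$ range over the rationals. In the interior
we get $X\cdot\nabla v\ge v|\nabla v|$, and hence equality. On $\Gamma$ we get
$[X,\nu]\ge(Tv+a)/2$ wherever $Tv>a$, and hence $[X,\nu]=Tv$. At almost every point of
$A$ where $Tv<1$, we would get $|[X,\nu]|\ge(Tg+1)/2>Tv$, which is impossible. So
$Tv=1$ on $A$. Thus $v\not\equiv0$, and the bound $|\nabla v|\le Cv/d$ shows that
$v>0$.
\end{proof}

The comparison argument below uses the device of multiplying one of the flows by a
constant, as in~\cite[Theorem~2.2]{HI}.

\begin{theorem}\label{thm:flow}
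There is a largest inverse mean curvature flow $w$ starting from $A$, and
$(1-p)\log u_p\to w$ locally uniformly in $\Om$ as $p\to1$.
\end{theorem}

\begin{proof}
Let $v$ and $X$ be limits as in Lemma~\ref{lem:v}. Then $w:=-\log v$ is a flow
starting from $A$, with the vector field $-X/v$. It is enough to prove that $w$ is the
largest one, because then it does not depend on the subsequence.

Fix $t>0$ and $\lambda\in(0,1)$. Let $\widetilde w$ be the truncation at level $t$ of
any flow starting from $A$, and let $\widetilde\xi$ be its vector field. Set
\[
z:=\min\{w,t\}/\lambda,\qquad \xi:=-X/\max\{v,e^{-t}\}.
\]
Then $|\xi|\le1$, $\xi\cdot\nabla z=|\nabla z|$ and $\dv\xi=\lambda|\nabla z|$.
Moreover, $[\xi,\nu]=-1$ a.e.\ on $\Gamma\cap\{Tz<t\}$. We will show that
$\widetilde w\le z$, and the theorem follows by letting $\lambda\to1$ and $t\to\infty$.

Suppose that $S:=\sup_\Om(\widetilde w-z)>0$. Choose $s\in(0,S)$ with $S-s<1-\lambda$,
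and let $h:=(\widetilde w-z-s)^+$. Up to a null set, $\{Th>0\}$ is contained in
$\Gamma\cap\{Tz<t\}$. So for $\psi=h$ and for $\psi=h^2/2$, formula~\eqref{eq:GG}
gives
\begin{equation}\label{eq:compare}
\int_\Om\big(\psi|\nabla\widetilde w|+\widetilde\xi\cdot\nabla\psi\big)\,dx
\le\int_{\partial\Om}T\psi\,d\Hs
=\int_\Om\big(\lambda\psi|\nabla z|+\xi\cdot\nabla\psi\big)\,dx .
\end{equation}
On $\{h>0\}$ we have
$\xi\cdot\nabla h\le|\nabla\widetilde w|-|\nabla z|\le\widetilde\xi\cdot\nabla h$.
Hence the choice $\psi=h$ yields
\[
\int_\Om h|\nabla\widetilde w|\,dx\le\lambda\int_\Om h|\nabla z|\,dx .
\]
Using this, the equality in~\eqref{eq:compare} with $\psi=h^2/2$, and the bound
$h\le1-\lambda$, we get
\[
0\le\int_\Om\Big(\frac{h^2}2|\nabla z|+h|\nabla\widetilde w|-h|\nabla z|\Big)\,dx
\le-\frac{1-\lambda}2\int_\Om h|\nabla z|\,dx .
\]
Therefore $h|\nabla z|=h|\nabla\widetilde w|=0$ a.e., and so $h$ is constant. As
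$Th=0$ on $A$, we have $h=0$. This contradicts $s<S$.
\end{proof}

\section{Exponential decay}

We now carry the convergence of the previous section up to the point $x_0$. Let $w$ be
the flow of Theorem~\ref{thm:flow}, let $v:=e^{-w}$, and let $X$ be a vector field as
in Lemma~\ref{lem:v}. Set
\[
M:=\limsup_{\Om\ni x\to x_0}v(x).
\]
If $\tau>0$ and $B(x_0,2r)\cap A=\emptyset$, then by Lemma~\ref{lem:sup}(b) and
dominated convergence,
\begin{equation}\label{eq:supv}
\limsup_{p\to1}\sup_{\Om\cap B(x_0,r)}(v_p-\tau)^+
\le Cr^{-n}\int_{\Om\cap B(x_0,2r)}(v-\tau)^+\,dx .
\end{equation}
For $\tau>M$ and small $r$ the right-hand side vanishes. Thus
Lemma~\ref{lem:barrier}(a) gives
\begin{equation}\label{eq:rateupper}
\limsup_{p\to1}D_p^\eps\le M .
\end{equation}
By Lemma~\ref{lem:barrier}(c) the left-hand side is positive, so $M>0$. For
$M/2\le\tau<M$, it then follows from~\eqref{eq:supv} that
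\begin{equation}\label{eq:density}
\int_{\Om\cap B(x_0,2r)}\frac{(v-\tau)^+}{M-\tau}\,dx\ge cr^n
\quad\text{whenever }B(x_0,2r)\cap A=\emptyset,
\end{equation}
where $c$ depends only on $n$ and $M$. As in~\cite{Xu}, we study the flow at the
boundary by a blow-up.

\begin{lemma}\label{lem:nt}
The function $v$ has the nontangential limit $M$ at $x_0$.
\end{lemma}

\begin{proof}
Assume that $x_0=0$ and $\nu(x_0)=e_n$. Let $r_j\to0$. We need to show that, along a
subsequence, $v(r_j\,\cdot)\to M$ locally uniformly in $\R^n_+:=\{x_n>0\}$. Let
$B_j:=B(0,\sqrt{r_j})$, $M_j:=\sup_{\Om\cap B_j}v$ and $\tau_j:=2M-M_j-1/j$. Then
$\tau_j<M\le M_j$, and both sequences tend to $M$. The function
\[
\varphi_j:=(v-\tau_j)^+/(M-\tau_j),
\]
extended by zero outside $\Om$, takes values in $[0,2]$ in $B_j$.

Let $j$ be large and let $U\subset B_j$ be open. Suppose that $\psi$ is a bounded
$\BV$ function that vanishes outside $\Om$ and equals $\varphi_j$ outside a compact
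subset of $U$. By Lemma~\ref{lem:v}, and by~\eqref{eq:GG} applied to $\psi-\varphi_j$,
\begin{equation}\label{eq:quasimin}
\begin{split}
\tau_j\|D\varphi_j\|(U)
&\le\int_{U\cap\Om}X\cdot\nabla\varphi_j\,dx
 +\int_{U\cap\partial\Om}[X,\nu]\,T\varphi_j\,d\Hs\\
&=(X,D\psi)(U\cap\Om)+\int_{U\cap\partial\Om}[X,\nu]\,T\psi\,d\Hs\\
&\le M_j\|D\psi\|(U).
\end{split}
\end{equation}
Take a $C^1$ diffeomorphism $\Theta$ near $0$, with $\Theta(0)=0$ and $D\Theta(0)=I$,
that locally maps $\R^n_+$ onto $\Om$. Let
$\widehat\varphi_j(x):=\varphi_j(\Theta(r_jx))$. By~\eqref{eq:quasimin}, in every
fixed ball these functions minimize the total variation up to a factor $1+o(1)$ among
the competitors that vanish outside $\R^n_+$. The same is then true among all
competitors, because multiplying a competitor by $\chi_{\R^n_+}$ does not increase its
variation.

By comparing $\widehat\varphi_j$ with $\widehat\varphi_j\chi_{\R^n\setminus B(0,R)}$,
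we see that the variations are locally uniformly bounded. The usual compactness
argument for minimizers (see~\cite[Lemma~9.1]{Giu}) now shows that a subsequence
converges in $L^1_{\mathrm{loc}}(\R^n)$ to a function $0\le\varphi\le2$ of least
gradient in $\R^n$, which vanishes outside $\R^n_+$. By~\eqref{eq:density}, the mean
values of $\varphi$ over the balls centered at $0$ are at least some $c_1>0$. Hence
$0\in\spt F$, where $F:=\{\varphi\ge c_1/2\}$. The set $F$ is locally perimeter
minimizing by~\cite[Theorem~1]{BDG}, and so $F=\R^n_+$ by the half-space theorem.

We have $\tau_j<v\le M_j$ on $B_j\cap\{\varphi_j>0\}$. It follows that
$v(r_j\,\cdot)\to M$ locally in measure in $\R^n_+$. Since $|\nabla v|\le C/d$, the
convergence is locally uniform.
\end{proof}

\begin{theorem}\label{thm:decay}
The largest inverse mean curvature flow $w$ starting from $A$ has a finite
nontangential limit $w(x_0)\ge0$ at $x_0$, and
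\[
\lim_{p\to1}(p-1)\log D_p=-w(x_0).
\]
We have $w(x_0)>0$ if and only if $x_0\notin\spt E^+$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nt} we have $w(x_0)=-\log M$. Lemma~\ref{lem:barrier}(c) gives
\[
\liminf_{p\to1}D_p^\eps\ge s^{n-1}\min_{\overline B(x_0+R\nu(x_0),sR)}v
\]
for $0<s<1$ and small $R$. Letting $R\to0$ and then $s\to1$, and
recalling~\eqref{eq:rateupper}, we obtain $D_p^\eps\to M$.

If $x_0\in\spt E^+$, then $M=1$ by Theorem~\ref{thm:gap}. Conversely, let $M=1$. The
set $\{v=1\}$ minimizes $J$, and so it is contained in $E^+$. Letting $\tau\to1$
in~\eqref{eq:density}, we get
\begin{equation}\label{eq:Edensity}
|E^+\cap B(x_0,2r)|\ge c(n)r^n\quad\text{whenever }B(x_0,2r)\cap A=\emptyset .
\end{equation}
Thus $x_0\in\spt E^+$.
\end{proof}

When the least gradient problem has only one solution, our results decide between
explosion and decay outside a nowhere dense set.

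\begin{corollary}
Suppose that $\Gamma$ is of class $C^2$ and that $E^-=E^+$. Let
$F:=\Gamma\cap\spt E^+$. If $x_0\in\Gamma\setminus F$, then $D_p$ decays exponentially
in $1/(p-1)$. If $x_0$ is in the relative interior of $F$, then
$(p-1)D_p\to\max\{-H_\Om(x_0),0\}$.
\end{corollary}

\begin{proof}
The first claim is contained in Theorem~\ref{thm:decay}. In the second case, the graph
that bounds $E^+$ in Lemma~\ref{lem:reg} contains a relative neighborhood of $x_0$ in
$\partial\Om$. So $\Om\cap B(x_0,r)\subset E^+=E^-$ for small $r$, and
Theorem~\ref{thm:explosion} applies.
\end{proof}

\begin{remark}
The condition $x_0\notin\spt E^+$ implies that $D_p\le e^{-c/(p-1)}$ for \emph{every}
closed set $A\not\ni x_0$, admissible or not. To see this, use finite unions of closed
cubes in the boundary charts to find admissible sets $A_j\supset A$ that avoid a fixed
ball around $x_0$ and satisfy $\Hs(A_j\setminus A)\to0$. A subsequence of the
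corresponding largest minimizers converges in $L^1$ to a minimizer for $A$, which is
contained in $E^+$. Hence~\eqref{eq:Edensity} fails for some $A_j$. For this set the
decay is exponential, and the claim follows by comparison.
\end{remark}

\section{Domains with a prescribed power}

In the plane, Theorems~\ref{thm:explosion}, \ref{thm:gap} and~\ref{thm:decay} show
that either $D_p$ decays exponentially or $(p-1)^C\le D_p\le C/(p-1)$. In this section
we show that the whole of the latter range is used.

\begin{theorem}\label{thm:powers}
For every $a\ge-1$ there are a piecewise smooth Lipschitz domain $\Om\subset\R^2$, a
finite union of closed arcs $A\subset\partial\Om$, and a smooth point
$x_0\in\partial\Om\setminus A$ such that $D_p=(p-1)^{a+o(1)}$ as $p\to1$.
\end{theorem}

For $a=-1$ we can take an annulus with $A$ its outer circle, where $u_p$ is explicit.
So assume that $\gamma:=a+1>0$. We will glue together quadrilaterals in which the two
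pairs of opposite sides have the same total length. Such quadrilaterals are the usual
source of nonuniqueness in the least gradient problem, see~\cite{MRS}. The tie between
the minimizers will be broken by the width of the transition layer, which is $\eps$
along a concave side and $\sqrt\eps$ along a straight side. The latter scale appears
in the cylinder of~\cite{PW}; for layers at minimal boundaries see also~\cite{Park}.

Fix an integer $k>4\gamma$. For $t>0$, let
\begin{equation}\label{eq:omega}
\omega:=\frac{2\gamma t}{1-(1+t)^{-k}},
\end{equation}
which tends to $2\gamma/k\in(0,1/2)$ as $t\to0$. For small $t$ there is a
nondegenerate triangle with base $1-t$ and other sides $\omega$ and $1+t-\omega$, and
its base angles tend to zero with $t$. We fix $t$ so small that $kt<\omega<1$ and the
base angles are less than $\pi/k$.

For $\omega'$ slightly smaller than $\omega$, there is then a trapezoid in
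$\R^2=\mathbb C$ with counterclockwise vertices $0$, $1$, $R$, $P$, whose parallel
sides $[0,1]$ and $[R,P]$ have lengths $1$ and $t$, and such that $|R-1|=\omega'$,
$|P|=1+t-\omega$ and $\arg P<\pi/k$. Replace the side $[1,R]$ by a circular arc $W_1$
of length $\omega$ that bends into the trapezoid. If $\omega'$ is close to $\omega$,
we obtain an open curvilinear quadrilateral $Q_1$ with all angles in $(0,\pi)$. Define
\[
Q_i:=P^{i-1}Q_1,\quad W_i:=P^{i-1}W_1,\quad A_i:=P^{i-1}[R,P],\quad L_i:=[0,P^{i-1}].
\]
The sets $Q_1,\dots,Q_k$ lie in consecutive sectors with vertex $0$, and the closed
sides of $Q_i$ are, in order, $L_i$, $W_i$, $A_i$ and $L_{i+1}$. Denoting length by
$|\cdot|$, we have
\begin{equation}\label{eq:balance}
|W_i|=\omega|L_i|,\qquad|A_i|=t|L_i|,\qquad|L_i|+|A_i|=|W_i|+|L_{i+1}|.
\end{equation}
For $1\le j\le k+1$, let $E_j$ be the interior of
$\overline Q_1\cup\dots\cup\overline Q_{j-1}$, so that $E_1=\emptyset$. We take
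\[
\Om:=E_{k+1},\qquad A:=L_1\cup A_1\cup\dots\cup A_k,
\]
and we let $x_0$ be the midpoint of $W_k$. Then $\Om$ is a Lipschitz domain, $A$ is
admissible, and $H_\Om(x_0)<0$. Let
\[
\Sigma_j:=\{W_1,\dots,W_{j-1},L_j,A_j,\dots,A_k\}.
\]
The members of $\Sigma_j$ are pairwise disjoint, and $J(E_j)=\sum_{S\in\Sigma_j}|S|$.
By~\eqref{eq:balance}, this sum does not depend on $j$.

\begin{lemma}\label{lem:minimizers}
Each $E_j$ minimizes $J$. Every minimizer $0\le\varphi\le1$ of $J$ is constant on each
$Q_i$, and the constants are nonincreasing in $i$.
\end{lemma}

\begin{proof}
Let $J_i$ be the functional $J$ for the domain $Q_i$ and the set $L_i\cup A_i$. For a
set $E\subset Q_i$ of finite perimeter, $J_i(E)$ is the mass of the integral current
$L_i+A_i-\partial E$, where the sides are oriented as parts of $\partial Q_i$.
By~\cite[4.2.25]{Fed}, this current decomposes, with additivity of mass, into closed
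curves and two paths in $\overline Q_i$. These paths join either the endpoints of
$L_i$ and those of $A_i$, or the endpoints of $W_i$ and those of $L_{i+1}$. Each side,
being straight or concave, is the unique shortest path in $\overline Q_i$ between its
endpoints. Hence $J_i(E)\ge|L_i|+|A_i|$, with equality only for $E=\emptyset$ and
$E=Q_i$. By the coarea formula, the same bound holds for functions $0\le\varphi\le1$,
with equality only for constants.

Let $s$ and $s'$ be the traces of $\varphi$ on $L_i$ from $Q_{i-1}$ and from $Q_i$,
where $2\le i\le k$. On $L_i$ the integrand of $J_{i-1}+J_i$ is $s+1-s'$, while that
of $J$ is $|s-s'|$. Therefore
\[
J(\varphi)\ge\sum_{i=1}^kJ_i(\varphi)-\sum_{i=2}^k|L_i|
\ge|L_1|+\sum_{i=1}^k|A_i|=J(E_1).
\]
Equality forces $\varphi$ to be constant on each $Q_i$, with $s\ge s'$.
\end{proof}

Let $\theta_0:=1$, and for $1\le i\le k$ let $\theta_i$ be a median of $u_p$ on $Q_i$.
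Since $E^+=\Om$, Proposition~\ref{prop:JN} with $N=2$ and a fixed large $j$ shows that
$\theta_i\ge\eps^C$.

\begin{lemma}\label{lem:plateau}
Let $1\le i\le k$, and let $K\subset\overline\Om$ be compact.
\begin{itemize}
\item[(a)] If $K$ does not meet $\overline\Gamma\cup\overline{\Om\setminus E_{i+1}}$,
then $u_p\ge\theta_i/2$ on $K$ for small $\eps$.
\item[(b)] If $K$ does not meet $A\cup\overline{E_i}$, then
$\sup_Ku_p\le\theta_i\eps^{-o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $0<s<1$, the function $[u_p]_{s\theta_i}^{\theta_i}$ equals $1$ on half of
$Q_i$. By Corollary~\ref{cor:limit} and Lemma~\ref{lem:minimizers}, it tends to $1$ in
$L^1(E_{i+1})$. As $s$ is arbitrary, $(1-u_p/\theta_i)^+\to0$ in $L^1(E_{i+1})$. Now
apply Lemma~\ref{lem:sup}(a) in finitely many small balls that cover $K$.

(b) We only need to consider those $p$ for which $2\theta_i<1$. The same argument,
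applied to $[u_p]_{\theta_i}^{2\theta_i}$, shows that
$|\{u_p>2\theta_i\}\setminus E_i|\to0$. Let $\tau:=(2\theta_i)^\eps\ge1-C\eps\ell$.
Then $(v_p-\tau)^+\le C\eps\ell$, and this function vanishes where
$u_p\le2\theta_i$. By Lemma~\ref{lem:sup}(b) we get $v_p\le\tau+o(\eps\ell)$ on $K$,
which is the claim.
\end{proof}

By part (a) we have $\theta_{i-1}\ge\theta_i/2$ for small $\eps$. So every sequence
$p\to1$ has a subsequence along which
\[
\theta_i=\eps^{\gamma_i+o(1)},\qquad0=\gamma_0\le\gamma_1\le\dots\le\gamma_k<\infty .
\]
We work along such a subsequence. To each side $S$ we attach two exponents, which
describe the width and the height of the transition layer:
\[
(\beta_S,\gamma_S):=
\begin{cases}
(1,\gamma_i)&\text{if }S=W_i,\\
(1/2,\gamma_{i-1})&\text{if }S=L_i,\\
(1/2,0)&\text{if }S=A_i.
\end{cases}
\]
Let $\Lambda_j:=\sum_{S\in\Sigma_j}|S|(\beta_S-\gamma_S)$.

\begin{lemma}\label{lem:upper}
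For $1\le j\le k+1$ we have $\Phi_p\le m+\eps\ell\Lambda_j+o(\eps\ell)$.
\end{lemma}

\begin{proof}
For $S\in\Sigma_j$, use the arc length $s\in(0,|S|)$ and the distance $y$ from $S$,
measured into one adjacent quadrilateral, as coordinates. Let $b(s):=s(|S|-s)$. For
small $\eps$ the lens $\{0<y<\eps^{\beta_S}b(s)\}$ lies in that quadrilateral, and
these lenses are disjoint. Let $\varphi:=\chi_{E_j}$ outside the lenses. In each lens
we interpolate linearly in $y$ between the values $0$ and $1$, so that $\varphi$ is
continuous in $\Om$ and has trace $\chi_A$.

In the lens along $S$ we have $|\nabla\varphi|\le(1+C\eps)/(\eps^{\beta_S}b(s))$,
because $2\beta_S\ge1$. The area element is at most $(1+C\eps)\,ds\,dy$, because
$\beta_S=1$ when $S$ is curved. Let $U_I$ be the part of the lens over a set
$I\subset(0,|S|)$. Then
\[
\int_{U_I}|\nabla\varphi|^p\,dx
\le(1+C\eps)\,\eps^{-\beta_S\eps}\int_Ib^{-\eps}\,ds
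\le(|I|+C\eps)\,\eps^{-\beta_S\eps}.
\]
Fix a nondegenerate compact interval $I\subset(0,|S|)$. We have
$u_p\le\eps^{\gamma_S-o(1)}$ on $U_I$; this is trivial if $S\subset A$, and follows
from Lemma~\ref{lem:plateau}(b) otherwise. By~\eqref{eq:levels} and H\"older's
inequality,
\begin{align*}
\int_{U_I}X_p\cdot\nabla\varphi\,dx
&\le\big(C\eps^{\gamma_S-o(1)}\big)^{1/q}\big((|I|+C\eps)\,\eps^{-\beta_S\eps}\big)^{1/p}\\
&=|I|\big(1+\eps\ell(\beta_S-\gamma_S)\big)+o(\eps\ell).
\end{align*}
In the same way, using only $u_p\le1$, the rest of the lens contributes at most
$(|S|-|I|)(1+\eps\ell\beta_S)+o(\eps\ell)$. We sum over $S$, use~\eqref{eq:flux}, and
finally let each $I$ increase to $(0,|S|)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $j=k+1$, or that $1\le j\le k$ and $\gamma_j>\gamma_{j-1}$. Then
$\Phi_p\ge m+\eps\ell\Lambda_j-o(\eps\ell)$.
\end{lemma}

\begin{proof}
After removing the members of $\Sigma_j$, the set $\overline\Om$ splits into two
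disjoint relatively open sets $G_1\subset\overline{E_j}$ and
$G_0\subset\overline{\Om\setminus E_j}$. They satisfy
$G_1\cap\partial\Om\subset A\setminus Z$ and $G_0\cap\partial\Om\subset\Gamma$, and
$G_0=\emptyset$ if $j=k+1$. Choose bounded open neighborhoods $N_S$ of the sides
$S\in\Sigma_j$ with pairwise disjoint closures. We take them so small that
$\overline{N_S}$ avoids $\overline{\Om\setminus E_{i+1}}$ if $S=W_i$, and avoids
$\overline{E_j}$ if $S=A_i$. Let $\theta_S$ be $\theta_i$, $\theta_{j-1}$ or $1$
according as $S$ is $W_i$, $L_j$ or $A_i$. Thus $\theta_S=\eps^{\gamma_S+o(1)}$.
Define
\[
\psi:=[u_p]_{\theta_S/4}^{\theta_S/2}\ \text{ in each }N_S\cap\Om,\qquad
\psi:=\chi_{E_j}\ \text{ in the rest of }\Om .
\]

The sets $\partial N_S\cap G_1$ and $\partial N_S\cap G_0$ are compact. Near the first
one we have $u_p\ge\theta_S/2$, by Lemma~\ref{lem:plateau}(a). Near the second one we
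have $u_p\le\eps^{\gamma_j-o(1)}<\theta_S/4$, by Lemma~\ref{lem:plateau}(b) and because
$\gamma_S\le\gamma_{j-1}<\gamma_j$. So the definitions of $\psi$ match, and
$\psi\in W^{1,p}(\Om)$ with trace $\chi_A$. By~\eqref{eq:flux},
\begin{equation}\label{eq:split}
\Phi_p=\sum_{S\in\Sigma_j}(\theta_S/4)^\eps\int_{N_S\cap\Om}|\nabla\psi|^p\,dx .
\end{equation}

We estimate each integral using a family of curves $c_s$, $0<s<|S|$, where $c_s$ meets
$S$ only at the point with arc length parameter $s$. If $S$ is straight, we choose
coordinates with $S=[0,|S|]\times\{0\}$ and let $c_s(y):=(s(1+y^2/4),y)$. If $S$ is an
arc of a circle of radius $r$, we let $c_s(y)$, $y\ge0$, be the unit speed radial ray
pointing away from the center. Let $\varrho$ be the speed of $c_s$ divided by the
Jacobian of $(s,y)\mapsto c_s(y)$, and let $\varrho:=0$ off these curves. As
$|S|\le1$, in $N_S$ we have, in the two cases,
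\[
\varrho\le\frac{1+y^2/8}{1+y^2/4}\le e^{-cy^2}\qquad\text{and}\qquad
\varrho\le\frac r{r+y}\le e^{-cy}.
\]
In both cases $\int_{N_S}\varrho^q\,dx\le C\eps^{\beta_S}$.

Follow $c_s$ from $S$ into $\Om$ until it first meets $\partial N_S\cup\partial\Om$.
This piece of the curve stays in $G_0$ or in $G_1$, and accordingly $\psi$ equals $0$
or $1$ at its far end. If $S\subset\partial\Om$, then $\psi$ has the opposite value at
the initial point. Otherwise there are two such pieces, one in $G_0$ and one in $G_1$.
In either case, the integral of $|\nabla\psi|$ over $c_s\cap N_S\cap\Om$ is at least
$1$. Integrating in $s$, we get
\[
|S|\le\int_{N_S\cap\Om}|\nabla\psi|\,\varrho\,dx
\le\big(C\eps^{\beta_S}\big)^{1/q}\Big(\int_{N_S\cap\Om}|\nabla\psi|^p\,dx\Big)^{1/p}.
\]
Thus $\int_{N_S\cap\Om}|\nabla\psi|^p\,dx\ge|S|^p(C\eps^{\beta_S})^{-\eps}$, and the
claim follows from~\eqref{eq:split}.
\end{proof}

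\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $\Lambda:=\min_j\Lambda_j$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, we have
$\Lambda_{k+1}=\Lambda$, and $\Lambda_j=\Lambda$ whenever $\gamma_j>\gamma_{j-1}$.
From~\eqref{eq:balance} we compute
\begin{equation}\label{eq:diff}
\Lambda_{j+1}-\Lambda_j=|L_j|\Big(\frac\omega2+\gamma_{j-1}-(1+t)\gamma_j\Big),
\qquad1\le j\le k .
\end{equation}
If $\gamma_j>\gamma_{j-1}$, this difference is nonnegative, and so
$\gamma_j\le\gamma_{j-1}+1/2$. Hence $\gamma_j\le k/2$ for all $j$, and therefore
$t\gamma_j<\omega/2$.

Now suppose that $\Lambda_{j+1}=\Lambda$. Then~\eqref{eq:diff} gives
$\gamma_j-\gamma_{j-1}\ge\omega/2-t\gamma_j>0$, and so $\Lambda_j=\Lambda$. By
downward induction all the $\Lambda_j$ are equal, that is,
$(1+t)\gamma_j=\gamma_{j-1}+\omega/2$ for $1\le j\le k$. By~\eqref{eq:omega},
\[
\gamma_k=\frac\omega{2t}\big(1-(1+t)^{-k}\big)=\gamma .
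\]
This value does not depend on the subsequence, so $\theta_k=\eps^{\gamma+o(1)}$ as
$p\to1$. Finally, we apply parts (a) and (b) of Lemma~\ref{lem:barrier}, the latter
with $G=Q_k$, together with Lemma~\ref{lem:plateau} for $i=k$. This gives
$D_p=\theta_k\eps^{-1+o(1)}=\eps^{a+o(1)}$.
\end{proof}

\end{document}
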